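\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{otherstheorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Nalt}{\mathrm{N}_{\mathrm{alt}}}
\newcommand{\MH}{\mathcal{MH}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sthree}{\mathsf{S}_3}
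\newcommand{\act}{\triangleright}
\newcommand{\tdiamond}{\mathbin{\tilde\diamond}}
\newcommand{\ui}{u_{(1)}}
\newcommand{\uii}{u_{(2)}}
\newcommand{\uiii}{u_{(3)}}

\begin{document}
\title{Hopf algebras with triality in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benkart, Madariaga and P\'erez-Izquierdo proved that, in characteristic $\neq 2,3$, triality passes from a Lie algebra to its universal enveloping algebra. We settle the remaining cases. The conclusion holds in characteristic $2$, and over any commutative ring containing $1/3$. In characteristic $3$ it is equivalent to an explicit infinite sequence of multilinear identities, none of which follows from the preceding ones, and we give a sharp bound for the number of them that must be tested on a given algebra. As an application we obtain, over every field, enveloping algebras with Poincar\'e--Birkhoff--Witt bases for the binary-ternary algebras that take the place of Malcev algebras. These algebras form a variety, which is finitely based if and only if the characteristic is not $3$.
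\end{abstract}
\maketitle

\section{Introduction}

A loop is called a \emph{Moufang loop} if it satisfies the identity $a(x(ay))=((ax)a)y$. By the work of Glauberman \cite{Gl} and Doro \cite{Do}, such loops can be studied through groups carrying a special action of the symmetric group $\Sthree$, the \emph{groups with triality}; see also \cite{GZ,Ha}. The infinitesimal version of this notion is due to Mikheev \cite{Mi} and Grishkov \cite{Gr}, and the version for Hopf algebras to Benkart, Madariaga and P\'erez-Izquierdo \cite{BMP}.

Let us fix the terminology. An action of $\Sthree$ on an algebra is a pair of automorphisms $\rho,\sigma$ with $\sigma^2=\rho^3=\Id$ and $\sigma\rho=\rho^2\sigma$; it need not be faithful. The other two transpositions will be denoted by $\zeta=\rho\sigma$ and $\eta=\rho^2\sigma$. Operators act on the left, $F$ is a field, and $S$ and $\ep$ are the antipode and the counit of a Hopf algebra.

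\begin{definition}
A Lie algebra $\g$ with an action of $\Sthree$ is a \emph{Lie algebra with triality} if $(1+\rho+\rho^2)(\sigma(a)-a)=0$ for all $a\in\g$. For a cocommutative Hopf algebra $H$ with an action of $\Sthree$ put
\[
P(u)=\sum\sigma(\ui)S(\uii),\qquad T(u)=\sum P(\ui)\,\rho(P(\uii))\,\rho^2(P(\uiii)).
\]
Then $H$ is a \emph{Hopf algebra with triality} if $T(u)=\ep(u)1$ for all $u\in H$.
\end{definition}

These Hopf algebras produce \emph{Moufang--Hopf algebras}, that is, coassociative, cocommutative and unital bialgebras with antipode in which $\sum\ui(v(\uii w))=\sum((\ui v)\uii)w$. We will use the following result, which holds over any field.

\begin{otherstheorem}[{\cite[Theorem 3.3]{BMP}}]
If $H$ is a Hopf algebra with triality, then the subcoalgebra $\MH(H)=P(H)$ is a Moufang--Hopf algebra with unit $1$ and product
\begin{equation}\label{eq:product}
u*v=\sum\rho^2(S(\ui))\,v\,\rho(S(\uii))=\sum\rho(S(v_{(1)}))\,u\,\rho^2(S(v_{(2)})).
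\end{equation}
\end{otherstheorem}

The main theorem of \cite{BMP}, Theorem 4.4 there, states that $U(\g)$ is a Hopf algebra with triality whenever $\g$ is a Lie algebra with triality over a field of characteristic $\neq2,3$. De la Concepci\'on \cite{dlC} has carried this circle of ideas over to color algebras in characteristic zero. The characteristics $2$ and $3$ are also excluded from the work of Grishkov, Sabinina and Zelmanov \cite{GSZ} on the restricted Burnside problem for Moufang loops. These authors observe that $\sigma(a)=-a$ implies $[a,\rho(a)]=0$ in the Lie algebras that come from groups with triality, but not in all Lie algebras with triality. This is an obstruction to triality of $U(\g)$ in characteristic $3$, and one might hope that it, or a finite list of identities like it, is the only one.

Our first theorem describes what happens in every characteristic. Write $u\cdot a$ for the adjoint action of $U(\g)$ on $\g$, and define multilinear maps $t_n\colon\g^n\to\g$ by
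\begin{equation}\label{eq:tn}
\begin{split}
t_1(a)&=(1+\rho+\rho^2)(\sigma(a)-a),\\
t_n(a_1,\dots,a_n)&=(1-\eta)\bigl(P(a_2\cdots a_n)\cdot(\zeta(a_1)-a_1)\bigr)\qquad(n\geq2).
\end{split}
\end{equation}
Let $\g^\tau$ be the subalgebra fixed by $\tau$. In characteristic $3$, put $\p=\{x\in\g\mid\sigma(x)=-x\}$ and
\[
\kappa(\g)=\dim\g/\bigl(\g^\sigma+\g^\zeta+[[\p,\p],\p]\bigr).
\]

\begin{theoremA}
Let $\g$ be a Lie algebra with triality.
\begin{enumerate}[\rm a)]
\item If $3$ is invertible in the ground ring, which may be any commutative ring, then $U(\g)$ is a Hopf algebra with triality.
\item Over a field of characteristic $3$, $U(\g)$ is a Hopf algebra with triality if and only if all the $t_n$ vanish. For every $n\geq2$ there is a finite-dimensional nilpotent Lie algebra with triality on which $t_1,\dots,t_{n-1}$ vanish and $t_n$ does not.
\item Over a field of characteristic $3$, if $\kappa(\g)$ is finite it suffices to test the $t_n$ with $n\leq\max\{5,2\kappa(\g)\}$. This bound is best possible for each value of $\kappa(\g)$.
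\end{enumerate}
\end{theoremA}

In \cite{BMP} the triality of $U(\g)$ is used to reconstruct the enveloping algebra of a Malcev algebra, introduced by P\'erez-Izquierdo and Shestakov \cite{PS}. Over a field of characteristic $\neq2,3$, they proved that every Malcev algebra embeds in the \emph{generalized alternative nucleus}
\[
\Nalt(A)=\{a\in A\mid(a,x,y)=-(x,a,y)=(x,y,a)\ \text{for all }x,y\in A\}
\]
of a unital algebra $A$, where $(x,y,z)=(xy)z-x(yz)$. The Jacobian of three elements of $\Nalt(A)$ is six times their associator. In characteristic $2$ or $3$ the commutator therefore forgets the associator, and we must keep both operations.

\begin{definition}
An \emph{alternative Akivis algebra} is a vector space $\m$ with an alternating bilinear product $[a,b]$ and a skew-symmetric trilinear product $(a,b,c)$ such that
\begin{equation}\label{eq:Akivis}
[[a,b],c]+[[b,c],a]+[[c,a],b]=6(a,b,c).
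\end{equation}
A linear map from $\m$ to a unital algebra $A$ is \emph{admissible} if its image lies in $\Nalt(A)$ and it turns the two products into the commutator and the associator. We write $\m\to U(\m)$ for the universal admissible map, and call $\m$ \emph{integrable} if this map is injective.
\end{definition}

Thus, in characteristic $\neq2,3$, the integrable algebras are the Malcev algebras and $U(\m)$ is the algebra of \cite{PS}.

\begin{theoremB}
Over any field, the enveloping algebra of an integrable algebra $\m$ has a Poincar\'e--Birkhoff--Witt basis and is isomorphic to $\MH(U(\Lie(\m)))$ for a certain Lie algebra with triality $\Lie(\m)$. The integrable algebras form a variety. In characteristic $\neq3$ it is defined by identities in at most five variables. In characteristic $3$ it cannot be defined by identities in any bounded number of variables.
\end{theoremB}

Section \ref{sec:Lie} contains the proof of part a) of Theorem A and the criterion in part b). In Section \ref{sec:three} we deform the action of $\Sthree$ in order to relate $t_{n+1}$ to $t_n$, and obtain the bound in part c). The examples that complete Theorem A are built in Section \ref{sec:examples}. Theorem B is proved in Section \ref{sec:enveloping}.

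\section{Lie algebras with triality}\label{sec:Lie}

In this section $\g$ is a Lie algebra with an action of $\Sthree$ over a commutative ring, and $U_n$ is the span in $U(\g)$ of the products of at most $n$ elements of $\g$. By cocommutativity $P$ is a morphism of coalgebras, and $SP=\sigma P$. For $a\in\g$ and $u\in U(\g)$ we have
\begin{equation}\label{eq:P}
P(au)=\sigma(a)P(u)-P(u)a,\qquad P(ua)=\sum\sigma(\ui)(\sigma(a)-a)S(\uii).
\end{equation}
The first formula shows that $t_n$ is a Lie polynomial, with integer coefficients, in the images of its arguments under $\Sthree$. Hence the $t_n$ commute with equivariant homomorphisms and do not depend on the ground ring.

The next computation is a variant of the one in the proof of \cite[Theorem 4.4]{BMP}.

\begin{lemma}\label{lem:T}
Let $a\in\g$, $u\in U(\g)$ and $c=\zeta(a)-a$. Then
\begin{equation}\label{eq:T}
\begin{split}
T(au)={}&\sigma(a)T(u)-T(u)\rho^2(a)+\sum P(\ui)\,c\,\rho(P(\uii))\,\rho^2(P(\uiii))\\
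&+\sum P(\ui)\,\rho(P(\uii))\,\rho(c)\,\rho^2(P(\uiii)).
\end{split}
\end{equation}
Moreover, $T(au)=[\sigma(a),T(u)]$ if $a\in\g^\zeta$, and $T(ua)=0$ if $a\in\g^\sigma$.
\end{lemma}
\begin{proof}
Since $a$ is primitive, $T(au)$ is a sum of three terms, with $a$ in one of the three factors. Expanding each of them by \eqref{eq:P} gives \eqref{eq:T}. If $a\in\g^\zeta$ then $c=0$ and $\rho^2(a)=\sigma(a)$. If $a\in\g^\sigma$ then $P(va)=0$ for all $v$, so $T(ua)=0$.
\end{proof}

\begin{theorem}\label{thm:not3}
If $\g=\g^\sigma+\g^\zeta$, then $U(\g)$ is a Hopf algebra with triality. This is the case if $\g$ is a Lie algebra with triality and $3$ is invertible in the ground ring.
\end{theorem}
\begin{proof}
Assume that $T=\ep$ on $U_{n-1}$, as is true for $n=1$. Modulo $U_{n-1}$, the module $U_n$ is spanned by products of $n$ elements of $\g^\sigma\cup\g^\zeta$, whose order we may choose freely. We can therefore write each of them as $ua$ with $a\in\g^\sigma$, or as $au$ with $a\in\g^\zeta$, where $u\in U_{n-1}$. Both $T$ and $\ep$ vanish on these elements, by Lemma \ref{lem:T}. So $T=\ep$ on $U_n$.

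Now let $\g$ have triality, and put $\nu=1+\rho+\rho^2$. As $\nu$ commutes with $\sigma$, we get $\nu(\g)\subseteq\g^\sigma$. From
\[
3=\nu+(1-\rho)(2+\rho)\qquad\text{and}\qquad 1-\rho=(1+\sigma)\sigma-(1+\zeta)\sigma
\]
it follows that $3\g\subseteq\g^\sigma+\g^\zeta$.
\end{proof}

\begin{definition}
The \emph{order} $\ord(\g)$ is the least $n$ such that $t_n$ does not vanish identically on $\g$, or $\infty$ if there is no such $n$.
\end{definition}

In particular, $\g$ has triality if and only if $\ord(\g)\geq2$.

\begin{proposition}\label{prop:order}
Let $\g$ be free as a module over the ground ring. Then $\ord(\g)\geq n$ if and only if $T=\ep$ on $U_{n-1}$. In that case
\[
t_n(a_1,\dots,a_n)=T(a_1\cdots a_n),
\]
and $t_n$ is symmetric and vanishes when one of its arguments lies in $\g^\sigma+\g^\zeta$. Consequently, $U(\g)$ has triality if and only if $\ord(\g)=\infty$.
\end{proposition}
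\begin{proof}
Assume that $T=\ep$ on $U_{n-1}$. We first prove the displayed formula, which is clear for $n=1$. Let $n\geq2$, $a=a_1$ and $u=a_2\cdots a_n$, so that $T(u)=0$. For $v$ in the subcoalgebra $U_{n-1}$, the hypothesis gives
\[
\sum\rho(P(v_{(1)}))\rho^2(P(v_{(2)}))=S(P(v)),\qquad\sum P(v_{(1)})\rho(P(v_{(2)}))=S(\rho^2(P(v))).
\]
Since $S\rho^2P=\eta P$ and $\rho(c)=-\eta(c)$, equation \eqref{eq:T} becomes
\[
T(au)=P(u)\cdot c+\eta(P(u))\cdot\rho(c)=(1-\eta)(P(u)\cdot c),
\]
as required. The equivalence in the statement now follows by induction on $n$, because $\g$ embeds in $U(\g)$.

Permuting the $a_i$ changes $a_1\cdots a_n$ by an element of $U_{n-1}\cap\ker\ep$, so $t_n$ is symmetric. The assertion on $\g^\sigma+\g^\zeta$ follows from Lemma \ref{lem:T}, after moving the argument in question to the last or the first place.
\end{proof}

\section{Triality in characteristic three}\label{sec:three}

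Throughout this section $F$ has characteristic $3$ and $\g$ is a Lie algebra with triality over $F$. Write $\g=\kk\oplus\p$ with $\kk=\g^\sigma$. When $\ord(\g)\geq n$, Proposition \ref{prop:order} shows that $t_n$ is determined by its values on $\p$.

The operator $\theta=\rho-\rho^2$ interchanges $\kk$ and $\p$, and
\[
\theta^2=1+\rho+\rho^2,\qquad\rho=1-\theta-\theta^2,\qquad\rho^2=1+\theta-\theta^2.
\]
Triality of $\g$ means that $\theta^2(\p)=0$. For $x,y,z\in\p$ we define the following elements of $\p$:
\[
x\diamond y=[\theta(x),y],\qquad D_{x,y}z=[[x,y],z],\qquad B_{x,y}z=\langle x,y,z\rangle=(x\diamond y)\diamond z-[[x,y],z].
\]
The product $\diamond$ is given by the formula that, in characteristic $\neq2,3$, makes $\p$ a Malcev algebra \cite{Gr}.

\begin{lemma}\label{lem:t2}
For $x\in\p$ we have $t_2(x,x)=x\diamond x$. If $\ord(\g)\geq3$, then $\diamond$ is anticommutative, $\theta([x,y])=-x\diamond y$ for $x,y\in\p$, and $\p\diamond\p\subseteq\g^\sigma+\g^\zeta$.
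\end{lemma}
\begin{proof}
We have $P(x)=x$ and $P(x^2)=x^2$. The elements $x_i=\rho^i(x)$, $i=0,1,2$, have sum zero, so
\[
T(x^2)=\sum_ix_i^2+2\sum_{i<j}x_ix_j=\sum_{i<j}[x_i,x_j]=[x_0,x_1]=x\diamond x.
\]
Suppose that this vanishes for all $x$. Comparing the components in $\p$ of the two sides of $\rho([x,y])=[x-\theta(x),y-\theta(y)]$, we get $-\theta([x,y])=-2\,x\diamond y=x\diamond y$. Finally, for $k\in\kk$ the element $\rho^2(k)$ lies in $\g^\zeta$ and is congruent to $\theta(k)$ modulo $\kk$. Hence $\theta(\kk)\subseteq\g^\sigma+\g^\zeta$.
\end{proof}

Our main tool is an infinitesimal form of the passage from a Moufang loop to an isotope. In a group with triality this amounts to replacing one of the transpositions by a conjugate (see \cite{Ha}). Let $F[q]$, with $q^2=0$, be the ring of dual numbers.

\begin{lemma}\label{lem:deformation}
Let $\ord(\g)>m\geq1$ and $z\in\p$. On $\tilde\g=\g\otimes F[q]$, the automorphisms $\sigma$ and
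\[
\tilde\rho=(1+q\ad z)\,\rho\,(1+q\ad z)
\]
define an action of $\Sthree$. For this action $\ord(\tilde\g)\geq m$ and
\begin{equation}\label{eq:shift}
\tilde t_m(a_1,\dots,a_m)=-q\,t_{m+1}(z,a_1,\dots,a_m)\qquad(a_i\in\g).
\end{equation}
If $m\geq2$, then also
\begin{equation}\label{eq:newproduct}
x\tdiamond y=x\diamond y-q\langle z,x,y\rangle\qquad(x,y\in\p).
\end{equation}
\end{lemma}
\begin{proof}
We work in the skew group ring of $\Sthree$ over $U(\g)\otimes F[q]$. There $T(u)=\sum P(\ui)\rho P(\uii)\rho P(\uiii)\rho$. The element $g=1+qz$ is group-like and $\sigma(g)=g^{-1}$, so $P(g^{-1}u)=gP(u)g$. The automorphism $\tilde\rho$ is conjugation by $\varrho=g\rho g$. We have $\sigma\varrho\sigma=\varrho^{-1}$ and
\[
\sum P(\ui)\,\varrho\,P(\uii)\,\varrho\,P(\uiii)\,\varrho=g^{-1}T(g^{-1}u)g=g^{-1}\bigl(T(u)-qT(zu)\bigr)g.
\]
Taking $u=1$ gives $\varrho^3=1$. So we have an action of $\Sthree$, and the left-hand side is $\tilde T(u)$. Since $T=\ep$ on $U_m$, Proposition \ref{prop:order} yields $\ord(\tilde\g)\geq m$ and \eqref{eq:shift}.

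From $\tilde\rho^2=(1-q\ad z)\rho^2(1-q\ad z)$ and $\rho+\rho^2=\theta^2-1$ we obtain
\[
\tilde\theta=\theta+q\bigl((\ad z)(\theta^2-1)+(\theta^2-1)(\ad z)\bigr).
\]
If $m\geq2$, Lemma \ref{lem:t2} gives $\tilde\theta(x)=\theta(x)+q([z,x]-\theta(z\diamond x))$, and \eqref{eq:newproduct} follows.
\end{proof}

We may regard $\tilde\g$ as a Lie algebra over $F$, so anything proved for Lie algebras of order at least $m$ applies to it. Notice that $\sigma$ and the operators $D_{x,y}$ are not affected by the deformation.

\begin{lemma}\label{lem:low}
Let $x,y,z\in\p$.
\begin{enumerate}[\rm a)]
\item If $\ord(\g)\geq3$, then $t_3(z,x,x)=\langle z,x,x\rangle$.
\item If $\ord(\g)\geq4$, then $\langle\,,\,,\,\rangle$ is alternating and $t_4(x,x,y,y)=D_{x,y}(x\diamond y)$.
\item If $\ord(\g)\geq5$, then $t_5(z,x,x,y,y)=D_{x,y}B_{x,y}z=B_{x,y}D_{x,y}z$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Deform along $z$. By Lemma \ref{lem:t2}, $\tilde t_2(x,x)=x\tdiamond x=-q\langle z,x,x\rangle$, and we apply \eqref{eq:shift}.

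b) The triple product is alternating in its first two arguments by Lemma \ref{lem:t2}, and in its last two by a). Deform along $x$. Then $x\tdiamond y=x\diamond y$, and a) gives
\[
\tilde t_3(x,y,y)=(x\diamond y)\tdiamond y-[[x,y],y]=-q\langle x,x\diamond y,y\rangle=q\langle x,y,x\diamond y\rangle=-qD_{x,y}(x\diamond y).
\]

c) Deform along $z$. By b), $\tilde t_4(x,x,y,y)=D_{x,y}(x\tdiamond y)=-qD_{x,y}B_{x,y}z$, which proves the first equality. Put $w=x\diamond y$. Then $[[x,y],w]=0$ by b), and $\rho([x,y])=[x,y]+w+\theta(w)$ by Lemma \ref{lem:t2}. Therefore
\[
\bigl[[x,y]+w+\theta(w),\,w-\theta(w)\bigr]=0.
\]
The component in $\kk$ of this equality is $[[x,y],\theta(w)]=0$. Hence $D_{x,y}$ commutes with $B_{x,y}=\ad\theta(w)|_\p-D_{x,y}$.
\end{proof}

\begin{lemma}\label{lem:key}
Assume that $\ord(\g)\geq n$.
\begin{enumerate}[\rm a)]
\item If $n\geq3$, then $t_n$ vanishes when three of its arguments are the same element of $\p$.
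\item If $n\geq6$, then $t_n$ vanishes when one of its arguments lies in $[[\p,\p],\p]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Neither condition on the arguments involves $\rho$. So, by \eqref{eq:shift} and symmetry, each statement for $n$ follows from the same statement for $n-1$ applied to the deformations of $\g$. It suffices to prove a) for $n=3$ and b) for $n=6$. The former is clear, since $t_3(x,x,x)=\langle x,x,x\rangle=0$.

Let $\ord(\g)\geq6$ and $x,y,z,c\in\p$. As $t_5=0$, Lemma \ref{lem:low} c) gives $D_{x,y}B_{x,y}=0$. The same lemma, applied to the deformation along $z$, shows that
\[
\tilde t_5(B_{x,y}c,x,x,y,y)=\tilde B_{x,y}D_{x,y}B_{x,y}c=0.
\]
By \eqref{eq:shift} this means that
\begin{equation}\label{eq:six}
t_6(\langle x,y,c\rangle,x,x,y,y,z)=0.
\end{equation}

Now fix $w_1,\dots,w_8\in\p$. For distinct $i,j,k$, let $f(i,j,k)$ be the value of $t_6$ on $\langle w_i,w_j,w_k\rangle$ and the other five elements $w_l$. The function $f$ is skew-symmetric. The complete linearization of \eqref{eq:six} in $x$ and $y$ is $4=1$ times the relation
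\[
\sum_{i\in I}\sum_{j\in J}f(i,j,k)=0,
\]
where $I$ and $J$ are disjoint sets of three indices and $k\notin I\cup J$.

Fix $i\neq i'$ and put $f'(j,k)=f(i,j,k)-f(i',j,k)$. Let $J$ be any set of three indices different from $i,i',k$, and let $r,s$ be the two remaining indices. Subtracting the relations for $I=\{i,r,s\}$ and $I=\{i',r,s\}$, we get $\sum_{j\in J}f'(j,k)=0$. There are five possible values of $j$, so $f'(j,k)$ does not depend on $j$. Being skew-symmetric, $f'$ does not depend on $k$ either. Thus it is constant, and hence zero.

This shows that $f$ does not depend on its first index, and the same reasoning gives $f=0$. Therefore $t_6$ vanishes when an argument lies in $\langle\p,\p,\p\rangle$. By Lemma \ref{lem:t2} it also vanishes when an argument lies in $\p\diamond\p$. The sum of these two spaces contains $[[\p,\p],\p]$.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $\g$ be a Lie algebra with triality over a field of characteristic $3$. If $\ord(\g)>\max\{5,2\kappa(\g)\}$, then $U(\g)$ is a Hopf algebra with triality.
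\end{theorem}
\begin{proof}
Suppose that $n=\ord(\g)$ is finite. By Proposition \ref{prop:order} and Lemma \ref{lem:key} b), $t_n$ induces a nonzero symmetric multilinear map on the quotient that defines $\kappa(\g)$. This quotient has a basis represented by elements of $\p$. Since $n>2\kappa(\g)$, any $n$-tuple of basis elements contains one of them three times. So $t_n=0$ by Lemma \ref{lem:key} a), a contradiction.
\end{proof}

\begin{remark}
If $\g$ is simple, then the ideal $\p+[\p,\p]$ is $0$ or $\g$, and in both cases $\p=[[\p,\p],\p]$. Thus $\kappa(\g)=0$, and the four identities of Lemmas \ref{lem:t2} and \ref{lem:low} decide whether $U(\g)$ has triality.
\end{remark}

We will also need to compare $\kappa(\g)$ with a number of generators.

\begin{lemma}\label{lem:generators}
If $\ord(\g)\geq3$ and $\g$ is generated by the $\Sthree$-orbits of $x_1,\dots,x_d\in\p$, then $\kappa(\g)\leq d$.
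\end{lemma}
\begin{proof}
Let $\p'=\sum Fx_i+\p\diamond\p+[[\p,\p],\p]$ and $\kk'=\{k\in\kk\mid[k,\p]\subseteq\p'\}$. Then $\kk'$ is a subalgebra that contains $[\p,\p]$ and $\theta(\p)$. Hence $\kk'\oplus\p'$ is a subalgebra that contains the generators, and $\p'=\p$. Now use Lemma \ref{lem:t2}.
\end{proof}

\section{Examples from Grassmann algebras}\label{sec:examples}

We now construct Lie algebras of any prescribed order. The starting point is the space of pairs of odd elements of a Grassmann algebra, on which Malbos \cite{Ma} defined commutative Moufang loops of large nilpotency class (see also \cite{GS}). We work over $\Z$ instead of in characteristic $3$. The maps $t_n$ will turn out to be divisible by $3$, and we will detect them modulo $9$.

Fix $d\geq1$. Let $\Lambda=\Lambda_{\bar0}\oplus\Lambda_{\bar1}$ be the Grassmann algebra over $\Z$ on $\psi_0,\chi_0,\dots,\psi_d,\chi_d$, and let $M=\Lambda_{\bar1}\oplus\Lambda_{\bar1}$. For $x=(x_1,x_2)$ and $y=(y_1,y_2)$ in $M$ put $(x|y)=x_1y_2+y_1x_2$. This is a symmetric $\Lambda_{\bar0}$-bilinear form, and the anticommutativity of $\Lambda_{\bar1}$ gives
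\begin{equation}\label{eq:Plucker}
(x|y)z+(y|z)x+(z|x)y=0.
\end{equation}
Let $\mathfrak K$ be the span of the skew operators $D_{x,y}\colon z\mapsto(y|z)x-(x|z)y$. As for any symmetric bilinear form, $\mathfrak G=\mathfrak K\oplus M$ is a Lie algebra over $\Lambda_{\bar0}$, with the commutator on $\mathfrak K$ and with $[D,x]=D(x)$ and $[x,y]=D_{x,y}$. We let $\Sthree$ act by $\rho=\Id$, $\sigma|_{\mathfrak K}=\Id$ and $\sigma|_M=-\Id$.

\begin{lemma}\label{lem:formula}
Let $m\geq2$ and $z,a_1,\dots,a_{m-1}\in M$. Then $t_m(z,a_1,\dots,a_{m-1})=0$ if $m$ is even, while for odd $m$
\[
t_m(z,a_1,\dots,a_{m-1})=-24\,(a_1|a_2)(a_3|a_4)\cdots(a_{m-2}|a_{m-1})\,z.
\]
\end{lemma}
\begin{proof}
Write $\xi_x=\ad x$ and $X\circ Y=XY+YX$. Here $\zeta=\eta=\sigma$, so \eqref{eq:tn} and \eqref{eq:P} give
\[
t_m(z,a_1,\dots,a_{m-1})=2(-1)^m(1-\sigma)\bigl(\xi_{a_1}\circ(\cdots\circ(\xi_{a_{m-1}}\circ\Id))\bigr)(z).
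\]
For even $m$, the operator $1-\sigma$ is applied to an element of $\mathfrak K$, and we get $0$.

For $x,y,z,a,b\in M$, equation \eqref{eq:Plucker} shows that
\begin{align*}
(\xi_x\circ\xi_y)z&=2(x|y)z-(x|z)y-(y|z)x=3(x|y)z,\\
(\xi_x\circ\xi_y)D_{a,b}&=-D_{(b|y)x+(b|x)y,\,a}+D_{(a|y)x+(a|x)y,\,b}=-2(x|y)D_{a,b}.
\end{align*}
Thus $\xi_x\circ\xi_y=(x|y)N$, where $N$ acts as $3$ on $M$ and as $-2$ on $\mathfrak K$. Since $\xi_x$ interchanges $M$ and $\mathfrak K$, we also have $\xi_x\circ N=\xi_x$. Starting from $\xi_x\circ\Id=2\xi_x$, we conclude that for odd $m$ the iterated product above is $2(a_1|a_2)\cdots(a_{m-2}|a_{m-1})N$. The formula follows.
\end{proof}

Put $v_i=(\psi_i,\chi_i)\in M$ and $e_i=\chi_i\psi_i\in\Lambda_{\bar0}$. A \emph{monomial} is an expression
\[
(v_{i_1}|v_{i_2})\cdots(v_{i_{2r-1}}|v_{i_{2r}})\,v_{i_{2r+1}}\qquad(r\geq0),
\]
and its \emph{content} is the multiset of its indices. Let $\Omega=\{0,1,1,2,2,\dots,d,d\}$. Define an additive map $\lambda\colon\mathfrak G\to\Z$ by letting $\lambda(\mathfrak K)=0$ and taking $\lambda(x)$, for $x\in M$, to be the coefficient of $e_1\cdots e_d\psi_0$ in $x_1$.

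\begin{lemma}\label{lem:lambda}
If a monomial $\mu$ has content $\Omega$, then $\lambda(\mu)\equiv1\pmod3$. Otherwise $\lambda(\mu)=0$.
\end{lemma}
\begin{proof}
The second assertion follows by comparing degrees. For the first, observe that $(v_i|v_i)=-2e_i$ and $(x|v_i)v_i=e_ix$, whence $(x|v_i)(v_i|y)=e_i(x|y)$. These rules remove the indices $1,\dots,d$ from $\mu$ one at a time, and leave $(-2)^ce_1\cdots e_dv_0$ for some $c\geq0$.
\end{proof}

\begin{proposition}\label{prop:odd}
Over any field $F$ of characteristic $3$ there is a finite-dimensional nilpotent Lie algebra with triality $\g_d$, generated by elements $v_0,\dots,v_d$ of $\p$, such that $\rho=\Id$, $\ord(\g_d)=2d+1$ and $t_{2d+1}(v_0,v_1,v_1,\dots,v_d,v_d)\neq0$.
\end{proposition}
\begin{proof}
Let $M_1$ be the $\Z$-span of the monomials, and $M'$ the $\Z$-span of the differences of two monomials with the same content. By Lemma \ref{lem:lambda}, $\lambda(M')\subseteq3\Z$. For $x,y,z\in M_1$ we have $D_{x,y}z\in M'$. We also have $(x|y)z\in M_1$, and $(x|y)z\in M'$ as soon as one of $x,y,z$ lies in $M'$. It follows that $\mathfrak G_1=[M_1,M_1]\oplus M_1$ is a Lie subring of $\mathfrak G$ with $[\mathfrak G_1,\mathfrak G_1]\subseteq\mathfrak K\oplus M'$.

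Let $\mathfrak L\subseteq\mathfrak G_1$ be the Lie subring generated by $v_0,\dots,v_d$. It is nilpotent and finitely generated as an abelian group. The group $\mathfrak L\cap M$ is spanned by the $v_i$ and $\mathfrak L\cap M'$, so $\lambda(\mathfrak L)\subseteq3\Z$. Put
\[
\mathfrak J=\{u\in\mathfrak L\cap3\mathfrak G_1\mid\lambda(u)\in9\Z\}.
\]
This subgroup is stable under $\sigma$ and contains $3\mathfrak L$. It is an ideal of $\mathfrak L$, because $[\mathfrak L,\mathfrak J]\subseteq\mathfrak L\cap3[\mathfrak G_1,\mathfrak G_1]$. We define $\g_d=(\mathfrak L/\mathfrak J)\otimes_{\mathbb F_3}F$. On this algebra $t_1=3(\sigma-1)=0$.

Evaluate $t_m$, $m\geq2$, on arguments taken among the $v_i$ and the elements of $\mathfrak L\cap M'$. By Lemma \ref{lem:formula} the value lies in $\mathfrak L\cap24M_1$. If some argument is in $M'$, then the value lies in $24M'$, and hence in $\mathfrak J$. If all the arguments are generators, Lemma \ref{lem:lambda} shows that the value lies in $\mathfrak J$ unless their indices form $\Omega$. In that case $\lambda$ takes on it a value congruent to $-24$ modulo $9$, so it is not in $\mathfrak J$.

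Therefore $t_m$ vanishes on $\p$ for $m\leq2d$, and $t_{2d+1}(v_0,v_1,v_1,\dots,v_d,v_d)\neq0$ in $\g_d$. By Proposition \ref{prop:order} and induction on $m$, $\ord(\g_d)=2d+1$.
\end{proof}

\begin{theorem}\label{thm:examples}
Let $F$ be a field of characteristic $3$.
\begin{enumerate}[\rm a)]
\item Every integer $n\geq2$ is the order of a finite-dimensional nilpotent Lie algebra with triality over $F$.
\item For every $d\geq0$ there is a finite-dimensional Lie algebra with triality $\g$ over $F$ such that $\kappa(\g)=d$ and $\ord(\g)=\max\{5,2d\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:odd} provides the odd orders. For $d\geq1$, deform $\g_d$ along $v_0$, and let $\h_d$ be the $F$-subalgebra of $\tilde\g_d$ generated by the orbits of $v_1,\dots,v_d$ under the new action. By Lemma \ref{lem:deformation}, $\ord(\h_d)\geq2d$ and $\tilde t_{2d}(v_1,v_1,\dots,v_d,v_d)\neq0$. So $\ord(\h_d)=2d$, and a) is proved.

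If $d\geq3$, then $\kappa(\h_d)\leq d$ by Lemma \ref{lem:generators} and $\kappa(\h_d)\geq d$ by Theorem \ref{thm:bound}. This gives b) for $d\geq3$.

For $d\leq2$ we use the four-dimensional ternary algebra of Filippov \cite{Fi}. Let $b_1,\dots,b_4$ be an orthonormal basis of $F^4$, and define $D_{x,y}\in\mathfrak{so}_4(F)$ by requiring that the scalar product of $D_{x,y}z$ and $w$ be $\det(x,y,z,w)$. The map $(x,y)\mapsto D_{x,y}$ is $\mathfrak{so}_4(F)$-equivariant, and the cyclic sum of $D_{x,y}z$ is $3D_{x,y}z=0$. So $\mathfrak{so}_4(F)\oplus F^4$ is a Lie algebra with $[x,y]=D_{x,y}$. Let $\g$ be its direct sum with an abelian Lie algebra $F^d$. Take $\rho=\Id$, $\kk=\mathfrak{so}_4(F)$ and $\p=F^4\oplus F^d$. Then $\kappa(\g)=d$, the product $\diamond$ is zero and $B_{x,y}=-D_{x,y}$. Lemmas \ref{lem:t2} and \ref{lem:low}, together with linearization, give $t_2=t_3=t_4=0$ and
\[
t_5(b_3,b_1,b_1,b_2,b_2)=-D_{b_1,b_2}^2b_3=b_3\neq0.\qedhere
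\]
\end{proof}

Theorem A follows from Proposition \ref{prop:order} and Theorems \ref{thm:not3}, \ref{thm:bound} and \ref{thm:examples}.

\section{The universal enveloping algebra of an alternative Akivis algebra}\label{sec:enveloping}

Let $\m$ be an alternative Akivis algebra over an arbitrary field $F$. We define $\Lie(\m)$ as the Lie algebra generated by symbols $\ell_a,r_a$, linear in $a\in\m$, subject to the following relations, in which $C_{a,b}=[\ell_a,r_b]$:
\begin{gather}
[r_a,\ell_b]=C_{a,b},\qquad[\ell_a,\ell_b]=\ell_{[a,b]}-2C_{a,b},\qquad[r_a,r_b]=-r_{[a,b]}-2C_{a,b},\label{eq:rel1}\\
[C_{a,b},\ell_c]=\ell_{(a,b,c)}-C_{[a,b],c},\qquad[C_{a,b},r_c]=r_{(a,b,c)}+C_{[a,b],c}.\label{eq:rel2}
\end{gather}
The relations \eqref{eq:rel1} are those of \cite{PS}, while \eqref{eq:rel2} keeps track of the ternary product. Put $p_a=-\ell_a-r_a$, and let $\kk_0$ be the span of the elements $\ell_a-r_a$ and $C_{a,b}$. The relations show that $\Lie(\m)=\ell_\m+\kk_0$.

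\begin{lemma}\label{lem:L}
$\Lie(\m)$ is a Lie algebra with triality for the action
\[
\rho\colon\ell_a\mapsto r_a\mapsto p_a\mapsto\ell_a,\qquad\sigma\colon\ell_a\mapsto-r_a,\quad r_a\mapsto-\ell_a.
\]
The subspace $\kk_0$ is fixed by $\sigma$, and the maps $t_n$ take their values in $\ell_\m$.
\end{lemma}
\begin{proof}
The substitution $\sigma$ fixes $C_{a,b}$ and permutes the relations up to sign. Put $C'_{a,b}=[r_a,p_b]=C_{a,b}+r_{[a,b]}$. Expanding by means of \eqref{eq:rel1} and \eqref{eq:rel2}, we find
\begin{gather*}
[p_a,r_b]=C'_{a,b},\qquad[r_a,r_b]=r_{[a,b]}-2C'_{a,b},\qquad[p_a,p_b]=-p_{[a,b]}-2C'_{a,b},\\
[C'_{a,b},r_c]=r_{(a,b,c)}-C'_{[a,b],c},\qquad[C'_{a,b},p_c]=p_{(a,b,c)}+C'_{[a,b],c}.
\end{gather*}
So $\rho$ is well defined too, and the relations of $\Sthree$ hold on the generators. Since $\sigma$ fixes $\kk_0$ and $(\sigma-1)\ell_a=p_a$, the image of $\sigma-1$ is $p_\m$. This space is annihilated by $1+\rho+\rho^2$, so $t_1=0$. Finally, $\eta=\rho\sigma\rho^{-1}$, so the image of $1-\eta$ is $\rho(p_\m)=\ell_\m$.
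\end{proof}

\begin{lemma}\label{lem:module}
An admissible map $\m\to A$ makes $A$ a $U(\Lie(\m))$-module, on which $\ell_a$ and $r_a$ act as the left and right multiplications $L_a$ and $R_a$ by the image of $a$. For $u\in U(\Lie(\m))$ and $x,y\in A$,
\begin{equation}\label{eq:autotopy}
u\act(xy)=\sum(\zeta(\ui)\act x)(\eta(\uii)\act y).
\end{equation}
Moreover, $\kk_0\act1=0$ and $T(u)\act1=\ep(u)1$.
\end{lemma}
\begin{proof}
Let $C$ be the operator $x\mapsto(a,b,x)$ on $A$. The identities that define $\Nalt(A)$ give $[L_a,R_b]=[R_a,L_b]=C$ and the other two relations in \eqref{eq:rel1}. They also say that $(L_a,L_a+R_a,-L_a)$ and $(R_b,-R_b,L_b+R_b)$ are ternary derivations, that is, triples with $f_1(xy)=f_2(x)y+xf_3(y)$. Their componentwise commutator $(C,C+R_{[a,b]},C-L_{[a,b]})$ is another one, so
\[
C(xy)=C(x)y+xC(y)+(x,[a,b],y).
\]
Setting $x=c$, and then $y=c$, we obtain \eqref{eq:rel2}. Thus $A$ is a module, and clearly $\kk_0\act1=0$. The two ternary derivations above express \eqref{eq:autotopy} for the generators, and the elements $u$ that satisfy \eqref{eq:autotopy} form a subalgebra.

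Since $\eta\zeta=\rho$, equation \eqref{eq:autotopy} with $x=1$ gives $\zeta(u)\act y=\sum(\ui\act1)(\rho(\uii)\act y)$. As $\rho(P(u))=\sum\zeta(\ui)S(\rho(\uii))$, it follows that $\rho(P(u))\act y=(u\act1)y$. So $\rho(P(u))$ acts as a left multiplication, and
\[
T(u)\act1=\sum P(\ui)\act\Bigl(\bigl(\rho(P(\uii))\act1\bigr)\bigl(\rho^2(P(\uiii))\act1\bigr)\Bigr).
\]
Expand the right-hand side by \eqref{eq:autotopy}. Because $\zeta P=S\rho P$ and $\eta P=S\rho^2P$, the antipode axiom and cocommutativity reduce it to $\ep(u)1$.
\end{proof}

The next result is the counterpart, over any field, of \cite[Theorem 5.3]{BMP} and of the Poincar\'e--Birkhoff--Witt theorem of \cite{PS}.

\begin{theorem}\label{thm:PBW}
An alternative Akivis algebra $\m$ is integrable if and only if $a\mapsto\ell_a$ is injective and $U(\Lie(\m))$ has triality. In that case $a\mapsto p_a$ induces an isomorphism
\[
U(\m)\cong\MH(U(\Lie(\m))),
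\]
and for any ordered basis $\{a_i\}$ of $\m$ the monomials $a_{i_1}(a_{i_2}(\cdots a_{i_n}))$, with $i_1\leq\dots\leq i_n$ and $n\geq0$, form a basis of $U(\m)$.
\end{theorem}
\begin{proof}
Let $\m$ be integrable, and apply Lemma \ref{lem:module} to $A=U(\m)$. Since $\ell_a\act1=a$, the map $a\mapsto\ell_a$ is injective. If $\ord(\Lie(\m))\geq n$, then any value $T(x_1\cdots x_n)$ of $t_n$ has the form $\ell_a$ by Lemma \ref{lem:L}, and $a=T(x_1\cdots x_n)\act1=0$. So the order is infinite, and $U(\Lie(\m))$ has triality.

Conversely, assume the two conditions, and let $\mathcal M=\MH(U(\Lie(\m)))$. The map $a\mapsto p_a=\rho^2(\ell_a)$ is injective. The elements $p_a=P(\ell_a)$ are primitive in $\mathcal M$, so the left and right Moufang--Hopf identities place them in $\Nalt(\mathcal M)$ (see \cite[Section 1]{BMP}). By \eqref{eq:product} and \eqref{eq:P},
\begin{align*}
p_a*P(u)&=-r_aP(u)-P(u)\ell_a=P(\ell_au),\\
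P(u)*p_a&=-\ell_aP(u)-P(u)r_a=P(r_au).
\end{align*}
As $P$ vanishes on $U(\Lie(\m))\kk_0$, the commutator of $p_a,p_b$ in $\mathcal M$ is $P([\ell_a,\ell_b])=p_{[a,b]}$. The associator of $p_a,p_b,p_c$ is
\[
[L_{p_a},R_{p_b}](p_c)=P(C_{a,b}\ell_c)=P([C_{a,b},\ell_c])=p_{(a,b,c)}.
\]
Thus $a\mapsto p_a$ is admissible. Hence $\m$ is integrable, and we get a homomorphism $\varphi\colon U(\m)\to\mathcal M$.

By the classical Poincar\'e--Birkhoff--Witt theorem, the ordered products $\ell_{a_{i_1}}\cdots\ell_{a_{i_n}}$ span $U(\Lie(\m))$ modulo $U(\Lie(\m))\kk_0$. So their images under $P$ span $\mathcal M$. These images are linearly independent, because $P(\ell_{a_{i_1}}\cdots\ell_{a_{i_n}})\equiv p_{a_{i_1}}\cdots p_{a_{i_n}}$ modulo $U_{n-1}$. They are also the images under $\varphi$ of the monomials in the statement.

It remains to see that those monomials span $U(\m)$. They span $V=U(\Lie(\m))\act1$, which is stable under all $L_a$ and $R_a$. The identity
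\[
(ax)y=a(xy)+(xy)a-x(ya)\qquad(a\in\m)
\]
shows that $xV\subseteq V$ implies $(ax)V\subseteq V$. Hence $V$ is a subalgebra. It contains $1$ and $\m$, so $V=U(\m)$.
\end{proof}

For $a,b\in\m$ define the operator $\delta_{a,b}\colon c\mapsto[[a,b],c]-3(a,b,c)$ on $\m$. The construction in the next proof follows the one used for Malcev algebras in \cite{Mi,Gr}.

\begin{theorem}\label{thm:finite}
Let $F$ have characteristic $\neq3$. An alternative Akivis algebra $\m$ is integrable if and only if, for all $a,b,c\in\m$,
\begin{enumerate}[\rm i)]
\item $\delta_{a,b}$ is a derivation of both products of $\m$, and
\item $\delta_{[a,b],c}+\delta_{[b,c],a}+\delta_{[c,a],b}=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $E_{a,b}=\ell_{[a,b]}-r_{[a,b]}-3C_{a,b}$. This element is fixed by $\rho$ and $\sigma$, so by \eqref{eq:autotopy} it acts on $U(\m)$ as a derivation. If $\m$ is integrable, this derivation restricts to $\delta_{a,b}$ on $\m$, which gives i). The Jacobi identity for $\ell_a,r_b,\ell_c$ reads
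\[
C_{[a,b],c}+C_{[b,c],a}+C_{[c,a],b}=2(\ell_{(a,b,c)}-r_{(a,b,c)}).
\]
Together with \eqref{eq:Akivis}, it shows that the cyclic sum of $E_{[a,b],c}$ is zero. This gives ii).

Conversely, assume i) and ii). By Theorems \ref{thm:not3} and \ref{thm:PBW} we only need to prove that $a\mapsto\ell_a$ is injective. For this we may extend scalars and suppose that $F$ contains a primitive cube root of unity $\omega$. Let $\mathfrak d$ be the Lie algebra of derivations of both products, and let $\m^+,\m^-$ be two copies of $\m$. Extend the bracket of $\mathfrak d$ to an alternating product on $\mathfrak e=\mathfrak d\oplus\m^+\oplus\m^-$ by
\[
[D,a^\pm]=D(a)^\pm,\qquad[a^\pm,b^\pm]=[a,b]^\mp,\qquad[a^\pm,b^\mp]=\delta_{a,b}.
\]
The Jacobi identity is clear when one argument lies in $\mathfrak d$. For $a^\pm,b^\pm,c^\pm$ it is ii). For $a^\pm,b^\pm,c^\mp$ it says that $[[a,b],c]+\delta_{b,c}(a)+\delta_{c,a}(b)=0$, which is \eqref{eq:Akivis}. So $\mathfrak e$ is a Lie algebra.

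Let $s=(\omega^2-\omega)^{-1}$, so that $s^2=-1/3$, and consider in $\mathfrak e$ the elements
\[
\ell_a=s(\omega a^+-\omega^2a^-),\qquad r_a=s(\omega^2a^+-\omega a^-).
\]
With $u=[a,b]$ we have
\begin{gather*}
[\ell_a,r_b]=[r_a,\ell_b]=s^2(u^++u^-+\delta_{a,b}),\\
[\ell_a,\ell_b]=s^2(\omega u^++\omega^2u^--2\delta_{a,b}),\qquad[r_a,r_b]=s^2(\omega^2u^++\omega u^--2\delta_{a,b}).
\end{gather*}
These formulas give \eqref{eq:rel1} and $E_{a,b}=\delta_{a,b}$. Hence $[E_{a,b},\ell_c]=\ell_{\delta_{a,b}(c)}$ and $[E_{a,b},r_c]=r_{\delta_{a,b}(c)}$. Expanded by means of \eqref{eq:rel1}, these two equalities are the relations \eqref{eq:rel2} multiplied by $-3$. We thus obtain a homomorphism $\Lie(\m)\to\mathfrak e$ under which the image of $\ell_a$ is nonzero for all $a\neq0$.
\end{proof}

\begin{remark}
In characteristic $2$ the binary product is a Lie bracket, but the ternary product is not determined by it. For instance, $\m=Fa$ with $(a,a,a)=a$ satisfies i) and ii). Its enveloping algebra is a Moufang--Hopf algebra in which $(aa)a-a(aa)=a\neq0$.
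\end{remark}

Our last result completes the proof of Theorem B.

\begin{theorem}\label{thm:variety}
The integrable algebras over any field form a variety. In characteristic $3$, for every $d\geq3$ there is a finite-dimensional alternative Akivis algebra that is not integrable, although all its subalgebras generated by $d$ elements are.
\end{theorem}
\begin{proof}
Integrability means the existence of an injective admissible map, so it passes to subalgebras and direct products. Let $\mathfrak i$ be an ideal of an integrable algebra $\m$. The elements $\ell_b$, $r_b$ and $C_{b,c}$, with $b\in\mathfrak i$ and $c\in\m$, span an $\Sthree$-stable ideal $I$ of $\Lie(\m)$, and $\Lie(\m/\mathfrak i)=\Lie(\m)/I$. So $U(\Lie(\m/\mathfrak i))$ has triality. If $\ell_a\in I$, then $p_a\in(\sigma-1)I=p_{\mathfrak i}$, whence $a\in\mathfrak i$. By Theorem \ref{thm:PBW}, $\m/\mathfrak i$ is integrable. The first assertion now follows from Birkhoff's theorem.

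In characteristic $3$, let $\m$ be the subspace $\p$ of $\g_d$, with the zero binary product and with $(a,b,c)=[[a,b],c]$ computed in $\g_d$. Since $\diamond$ is zero on $\p$, Lemma \ref{lem:low} b) shows that $\m$ is an alternative Akivis algebra. For a subalgebra $\n$ of $\m$, let $\h=[\n,\n]\oplus\n$ be the Lie subalgebra of $\g_d$ that it generates. Sending both $\ell_a$ and $r_a$ to $a$ respects \eqref{eq:rel1} and \eqref{eq:rel2}, and defines an equivariant epimorphism $\Lie(\n)\to\h$. In particular $a\mapsto\ell_a$ is injective, and the epimorphism is injective on $\ell_\n$. By Lemma \ref{lem:L} we get $\ord(\Lie(\n))=\ord(\h)$. Hence $\n$ is integrable if and only if $\ord(\h)=\infty$.

For $\n=\m$ we have $\h=\g_d$, so $\m$ is not integrable. If $\n$ is generated by $d$ elements, then $\kappa(\h)\leq d$ by Lemma \ref{lem:generators}, while $\ord(\h)\geq\ord(\g_d)=2d+1>\max\{5,2d\}$. By Theorem \ref{thm:bound}, $\ord(\h)=\infty$, and $\n$ is integrable.
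\end{proof}

\end{document}
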